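\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}[thm]{Definition}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\newcommand{\on}{\operatorname}
\newcommand{\gr}{\on{gr}}
\newcommand{\Tor}{\on{Tor}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\supp}{\on{supp}}
\newcommand{\Coh}{\on{Coh}}
\renewcommand{\SS}{\on{SS}}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
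\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Gm}{\mathbb G_m}

\begin{document}

\title{Generic transversality and holonomic defect for quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any almost commutative algebra in characteristic zero, we show that Tor and Ext grow no faster than they would if the singular supports were in general position along the symplectic leaves. We deduce a $b$-function lemma for quantized conical symplectic resolutions: holonomic defect is subadditive under convolution, and holonomic kernels compose, with no properness hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Bernstein's $b$-function lemma \cite{Ber} amounts to saying that the standard operations on $D$-modules preserve holonomicity. Raskin \cite{Ras} extended it to all $D$-modules: the operations never increase the \emph{holonomic defect}, the amount by which the dimension of the singular support exceeds the Lagrangian bound.

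These operations are tensor products with holonomic bimodules. So the theorem says that certain derived tensor products are no larger than a transversal intersection, however badly the singular supports actually meet. The purpose of this paper is to prove such a statement for every almost commutative algebra and every finitely generated kernel.

\subsection{Transversality}
Let $A$ and $B$ be almost commutative algebras in characteristic zero, as in \S\ref{ss:notation}. Cut the Poisson scheme $Y=\Spec\gr A$ into Poisson strata $Y_s$ on which the bracket has constant rank $\rho_s$. Let $Q$ be a finitely generated $(B,A)$-bimodule and $M$ a finitely generated $A$-module, both with good filtrations. Write $\SS(Q)_s$ and $\SS(M)_s$ for the parts of their singular supports over $Y_s$.

\begin{thmA}
For every $i$ we have $\dim F_n\Tor_i^A(Q,M)=O(n^e)$, where:
\[
e=\max_s\big(\dim\SS(Q)_s+\dim\SS(M)_s-\rho_s\big).
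\]
In particular, every finitely generated $B$-submodule of $\Tor_i^A(Q,M)$ has Gelfand--Kirillov dimension at most $e$.
\end{thmA}

The scheme $Y$ may be singular or non-reduced, it may have infinitely many leaves, and the leaves may be non-algebraic. The algebra may have infinite global dimension. The implied constant depends only on $i$ and on associated graded data, so it is uniform in all lower order terms. Theorem \ref{t:main} is a sharper form that takes Casimir functions into account and also covers $\Ext$.

\subsection{Symplectic resolutions}
When there are finitely many symplectic leaves $L$, the \emph{holonomic defect} of $M$ is:
\[
\delta(M)=\max_L\big(\dim(\SS(M)\cap L)-\tfrac12\dim L\big).
\]
This is finer than Gelfand--Kirillov dimension, since a small module can be far from holonomic on a small leaf.

\begin{thmB}
Suppose that $\Spec\gr A$ has finitely many symplectic leaves and that $B$ is the algebra of global sections of a quantized conical symplectic resolution. Then for all $i$:
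\[
\delta\big(\Tor_i^A(Q,M)\big)\leq\delta(Q)+\delta(M).
\]
If $Q$ and $M$ are holonomic, then $\Tor_i^A(Q,M)$ is finitely generated and holonomic.
\end{thmB}

There is no condition on the quantization parameter. Thus $B$ may be a central reduction of a semisimple enveloping algebra or of a finite $W$-algebra, or a quantization of any conical quiver variety, hypertoric variety or Coulomb branch that has a symplectic resolution. It follows that holonomic kernels between such algebras are closed under composition (Corollary \ref{c:compose}). For $B$ without a symplectic resolution we prove only the growth bound, Corollary \ref{c:leaves}.

In \S\ref{s:coh} we extend the main application of \cite{Ras}, the left $t$-exactness of $f_!$ for affine $f$, to general kernels.

\subsection{The method}
The idea comes from Kleiman's theorem on general translates \cite{Kle}. There is usually no algebraic group acting transitively on the leaves, so we translate by formal Hamiltonian flows. Classically, these put the singular supports in general position. After quantization they are inner automorphisms, so they do not change Tor. We compare the two sides after truncating the flows at an order proportional to the filtration degree.

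\subsection{Earlier work}
For Weyl algebras and transfer bimodules, Theorem B recovers the preservation of defect under pullback and pushforward in \cite{Ras}. General varieties reduce to this case by Kashiwara's lemma and \v Cech complexes. The proof in \cite{Ras} factors a morphism of varieties and uses the module $f^\lambda$; a general quantization has no base variety on which to do this. The use of growth estimates goes back to \cite{Ber}.

Holonomic modules for algebras with finitely many leaves were introduced by Losev \cite{Los}. Etingof and Schedler \cite{ES} used Hamiltonian vector fields to prove finiteness of the zeroth Hochschild homology of such algebras. Kashiwara and Schapira \cite{KS} proved coherence of convolutions of analytic deformation quantization modules under a properness hypothesis, and they also use invariance under Hamiltonian deformations. Preservation of holonomicity by particular transfer bimodules is studied in \cite{BET} for Cherednik algebras and in \cite{JR} for skein algebras. A commutative homological form of Kleiman's theorem is proved in \cite{Sie}.

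\subsection{Notation}\label{ss:notation}
The ground field $k$ has characteristic zero. Filtrations are increasing, exhaustive and indexed by $\mathbb Z$. A filtered space $V$ has \emph{growth $\leq e$} if $\dim F_nV=O(n^e)$ as $n\to\infty$. For a filtered complex, $F_nH_i$ consists of the classes of cycles lying in $F_n$.

An \emph{almost commutative algebra} is a filtered algebra $A$ with $F_{-1}A=0$, $F_0A=k$ and $\gr A$ commutative and finitely generated. We fix $\ell\geq1$ with $[F_i,F_j]\subseteq F_{i+j-\ell}$, which gives a Poisson bracket of degree $-\ell$ on $\gr A$. When several algebras occur we take the same $\ell$ for all of them; this can be arranged by rescaling degrees.

We write $\SS(M)$ for the support of $\gr M$ with respect to a good filtration. A $(B,A)$-bimodule is regarded as a module over $B\otimes A^{op}$. A \emph{filtered free} module is a finite sum of shifts of $A$. Every resolution of $\gr M$ by graded free modules of finite rank lifts to a filtered free resolution of $M$, and we only use resolutions of this kind.

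\section{Generic transversality}

\subsection{}
This section proves Theorem A in a flexible form. Throughout, $A$ is almost commutative and $Y=\Spec\gr A$. We fix $a_i\in F_{d_i}A$, for $1\leq i\leq N$, whose symbols $\bar a_i$ generate $\gr A$. The \emph{rank} of the bracket at a point of $Y$ is the rank there of the matrix $\Pi=(\{\bar a_i,\bar a_j\})$.

\subsection{Expected dimension}

\begin{defin}
A \emph{Poisson stratification} of $Y$ is a finite partition into reduced locally closed subschemes $Y_s=V(I_s)\setminus V(I'_s)$, together with maps $c_s$ from $Y_s$ to affine spaces, such that:
\begin{enumerate}
\item $I_s$ and $I'_s$ are radical Poisson ideals;
\item the bracket has constant rank $\rho_s$ on $Y_s$;
\item the components of $c_s$ are killed by all Hamiltonian vector fields.
\end{enumerate}
\end{defin}

The maps $c_s$ are allowed to be constant. The partition by rank is always an example.

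Fix a Poisson stratification. For $W\to Y$ of finite type and $\Sigma\subseteq Y$ closed, let $W_s$ and $\Sigma_s$ be the parts over $Y_s$. Let $W_s\times_{c_s}\Sigma_s$ be the set of pairs with the same image under $c_s$. The \emph{expected dimension} is:
\[
e(W,\Sigma)=\max_s\big(\dim(W_s\times_{c_s}\Sigma_s)-\rho_s\big).
\]

\subsection{Statement}\label{ss:statement}
Let $R$ be a finitely generated commutative algebra, non-negatively graded with $R_0=k$, and let $\gr A\to R$ be a graded homomorphism. A filtered right $A$-module $Q$ is \emph{of finite type over $R$} if $F_nQ=0$ for $n\ll0$ and the action of $\gr A$ on $\gr Q$ is extended to the structure of a finitely generated graded $R$-module. No quantization of $R$ is required to act on $Q$. This will matter in \S\ref{s:defect}.

Let $P$ be a possibly unbounded complex of filtered free left $A$-modules, whose differentials preserve the filtrations. We say that $P$ is \emph{supported on} a closed subset $\Sigma\subseteq Y$ if the localization of $\gr P$ at each point outside $\Sigma$ is contractible.

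\begin{thm}\label{t:main}
Let $Q$ be of finite type over $R$, and let $W\subseteq\Spec R$ be the support of $\gr Q$. Let $P$ be supported on $\Sigma$. Then $H_i(Q\otimes_AP)$ has growth $\leq e(W,\Sigma)$ for every $i$.

The implied constant depends only on $i$, the graded Poisson algebra $\gr A$, the map $\gr A\to R$, the module $\gr Q$ and the complex $\gr P$.
\end{thm}

The theorem is the combination of Propositions \ref{p:dim} and \ref{p:growth} below.

\subsection{The general formal translate}
Let $\xi=(\xi_1,\ldots,\xi_N)$ be indeterminates. Define Poisson automorphisms of $(\gr A)[[\xi]]$ by:
\[
\varphi_i=\exp\big(\xi_i\{\bar a_i,-\}\big),\qquad \varphi=\varphi_1\circ\cdots\circ\varphi_N.
\]
Let $\widehat R$ be the completion of $R$ at $R_{>0}$, and put $\sO=\widehat R[[\xi]]$. This complete Noetherian local ring receives the obvious maps from $R$ and from $(\gr A)[[\xi]]$. A point of $\Spec\sO$ therefore determines three points:
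\begin{itemize}
\item a point $w$ of $\Spec R$;
\item the image $y$ of $w$ in $Y$;
\item a translate $y'\in Y$, defined by $\gr A\xrightarrow{\varphi}(\gr A)[[\xi]]\to\sO$.
\end{itemize}
Let $\fX\subseteq\Spec\sO$ be the closed subset where $w\in W$ and $y'\in\Sigma$.

\begin{prop}\label{p:dim}
We have $\dim\fX\leq N+e(W,\Sigma)$.
\end{prop}

\begin{proof}
Let $\Spec D$ be a reduced irreducible component of $\fX$, and let $K$ be the fraction field of $D$. We regard $w$, $y$ and $y'$ as $K$-valued points. Let $Y_s$ be the stratum containing $y$.

\step{1}
We claim that $(w,y')$ is a point of $W_s\times_{c_s}\Sigma_s$.

For a Poisson ideal $I$, the automorphism $\varphi$ maps $I[[\xi]]$ onto itself. Hence $I$ and $\varphi(I)$ generate the same ideal of $\sO$. It follows that $y'\in Y_s$.

Let $h$ be a component of $c_s$. By prime avoidance, some element of $I'_s$ vanishes at neither $y$ nor $y'$. For a suitable power $u$ of this element, we can write $h=v/u$ on $V(I_s)\cap\{u\neq0\}$, with $v\in\gr A$. Hamiltonian vector fields kill $h$, so every coefficient of $u\varphi(v)-v\varphi(u)$ vanishes on this set. Since $I_s$ is radical, we obtain:
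\[
u\cdot\big(u\varphi(v)-v\varphi(u)\big)\in I_s[[\xi]].
\]
This element maps to zero in $K$. Thus $h(y)=h(y')$, which proves the claim.

\step{2}
Next we show that the matrix $J=(\partial_{\xi_i}\varphi(\bar a_j))$ has rank $\rho_s$ over $K$.

Put $b_i=\varphi_1\cdots\varphi_{i-1}(\bar a_i)$. Differentiating the formula for $\varphi$ gives $J_{ij}=\{b_i,\varphi(\bar a_j)\}$. Write $b_i=\beta_i(\bar a,\xi)$ and $\varphi(\bar a_i)=\gamma_i(\bar a,\xi)$, where $\beta_i,\gamma_i\in k[X_1,\ldots,X_N][[\xi]]$ are both congruent to $X_i$ modulo $(\xi)$. By the Leibniz rule:
\[
J=\frac{\partial\beta}{\partial X}\cdot\Pi\cdot\Big(\frac{\partial\gamma}{\partial X}\Big)^{t}.
\]
The outer factors are the identity modulo $(\xi)$, so they are invertible over $(\gr A)[[\xi]]$. Over $K$ the middle factor is $\Pi(y)$, which has rank $\rho_s$.

\step{3}
Let $r=\dim D$ and choose a finite inclusion $k[[t_1,\ldots,t_r]]\subseteq D$. As the characteristic is zero, the derivations $\partial/\partial t_i$ extend to $K$. Their $K$-span $\Theta$ has dimension $r$. By finiteness, each element of $\Theta$ preserves $D$ after multiplication by a nonzero scalar in $K$. Any derivation of $D$ is continuous for the adic topology.

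Let $K_0\subseteq K$ be the subfield generated over $k$ by the coordinates of $w$ and $y'$. Let $\Theta_0\subseteq\Theta$ consist of the derivations that kill $K_0$. By Step 1:
\[
\dim\Theta/\Theta_0\leq\on{tr.deg}_kK_0\leq\dim(W_s\times_{c_s}\Sigma_s).
\]
An element $\theta\in\Theta_0$ kills the image of $R$. By continuity it is determined by the vector $(\theta(\xi_i))\in K^N$, and this vector satisfies:
\[
0=\theta(\varphi(\bar a_j))=\sum_i\theta(\xi_i)J_{ij}\qquad(1\leq j\leq N).
\]
So $\dim\Theta_0\leq N-\rho_s$ by Step 2. Adding the two estimates bounds $r$ as required.
\end{proof}

\subsection{Koszul homology of powers}
For a sequence $z=(z_1,\ldots,z_t)$, write $z^n=(z_1^n,\ldots,z_t^n)$, and let $K(z;-)$ denote the Koszul complex. The next estimate is standard in intersection theory, cf. \cite{Rob}.

\begin{lem}\label{l:koszul}
Let $H$ be a finitely generated module over a Noetherian local ring $\sO$. Let $z$ be a sequence in the maximal ideal such that $H/zH$ has finite length. Then each homology group of $K(z^n;H)$ has length $O(n^{\dim H})$.
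\end{lem}

\begin{proof}
We induct on $t$, the case $t=0$ being trivial. By a prime filtration we may take $H=\sO/\mathfrak p$. Put $z'=(z_2,\ldots,z_t)$.

If $z_1\in\mathfrak p$, then $K(z^n;H)$ is a sum of two shifts of $K(z'^n;H)$, and induction applies. Otherwise $z_1$ is regular on $H$, so $K(z^n;H)\simeq K(z'^n;H/z_1^nH)$. The module $H/z_1^nH$ is an iterated extension of $n$ copies of $H/z_1H$, which has dimension $\dim H-1$. Induction applies again.
\end{proof}

\subsection{The growth estimate}

\begin{prop}\label{p:growth}
The space $H_i(Q\otimes_AP)$ has growth $\leq\dim\fX-N$, with a constant depending only on the data listed in Theorem \ref{t:main}.
\end{prop}

\begin{proof}
Each term of $Q\otimes_AP$ is a finite sum of shifts of $Q$. The differentials are given by right multiplication by matrices $\Delta_j$ over $A$. Let $\bar\Delta_j$ be the corresponding matrices for $\gr P$.

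\step{1}
Fix $n\geq1$ and put $\Lambda=k[\xi]/(\xi_1^n,\ldots,\xi_N^n)$, which has dimension $n^N$. Filter it by giving $\xi_i$ degree $\ell-d_i$. Consider the unit:
\[
g=e^{\xi_1a_1}\cdots e^{\xi_Na_N}\in A\otimes\Lambda.
\]
Since $\xi_ia_i\in F_\ell$, both $g$ and $g^{-1}$ lie in $F_{\ell Nn}$. On the other hand, the operators $\xi_i\on{ad}(a_i)$ preserve the filtration. So conjugation by $g$ preserves the filtration, and it induces $\varphi$ on $\gr A\otimes\Lambda$.

Let $E$ be the complex with the same filtered terms as $(Q\otimes_AP)\otimes\Lambda$, and with differentials $g\Delta_jg^{-1}$. It is a filtered complex, and $\gr E$ has differentials $\varphi(\bar\Delta_j)$. Right multiplication by $g^{-1}$ is an isomorphism of complexes:
\[
(Q\otimes_AP)\otimes\Lambda\xrightarrow{\ \sim\ }E.
\]
It sends $F_n(Q\otimes_AP)\otimes\Lambda$ into $F_{cn}E$, where $c=1+\ell N+\sum_i|\ell-d_i|$. Therefore:
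\begin{equation}\label{eq:first}
n^N\dim F_nH_i(Q\otimes_AP)\leq\dim H_i(F_{cn}E)\leq\sum_{j\leq cn}\dim H_i(\gr_jE).
\end{equation}
The second inequality holds because each term of $F_{cn}E$ is finite-dimensional.

\step{2}
We now replace the cutoff in degree by a Koszul complex. Let $x=(x_1,\ldots,x_m)$ be homogeneous generators of $R$ of positive degree. Note that $\gr E$ is a complex of finitely generated graded $R$-modules.

There is a constant $c'$, independent of $n$, such that the terms of $\gr E$ in homological degrees $i-m-1,\ldots,i+1$ are concentrated in internal degrees $\geq-c'n$. Fix an integer $b>c+c'$. The inclusion $\gr E\to K(x^{bn};\gr E)$ is then an isomorphism in homological degrees $i-1,i,i+1$ and internal degrees $\leq cn$. Indeed, the other summands of the Koszul complex are shifted up in internal degree by at least $bn$. So the right side of \eqref{eq:first} is at most:
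\begin{equation}\label{eq:second}
\dim H_i\big(K(x^{bn};\gr E)\big).
\end{equation}

\step{3}
Consider the following complex of finitely generated $\sO$-modules, in which $\gr A$ maps to $\sO$ through $\varphi$:
\[
G=(\gr Q\otimes_R\sO)\otimes_{\gr A,\,\varphi}\gr P.
\]
It does not depend on $n$. At a point of $\Spec\sO$ with $w\notin W$ it vanishes, and at a point with $y'\notin\Sigma$ it is contractible. So its homology is supported on $\fX$.

The homology in \eqref{eq:second} is killed by a power of $R_{>0}$, so tensoring with $\widehat R$ does not change it. We have $\gr E\otimes_R\widehat R=G/(\xi^n)G$, and $\xi^n$ is a regular sequence on each term of $G$. Hence \eqref{eq:second} equals the length of $H_i(K(z^n;G))$, where $z=(x^b,\xi)$. This length is at most:
\[
\sum_{a=0}^{m+N}\on{length}H_a\big(K(z^n;H_{i-a}(G))\big).
\]
By Lemma \ref{l:koszul} the sum is $O(n^{\dim\fX})$. Dividing \eqref{eq:first} by $n^N$ gives the estimate. The integer $b$ and the complex $G$ were built from the associated graded data alone, so the same holds for the constant.
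\end{proof}

\subsection{Tor and Ext}\label{ss:tor}
Let $P$ be a filtered free resolution of a finitely generated module $M$. Off $\SS(M)$, the complex $\gr P$ is an acyclic complex of free modules bounded on the right, so it is locally contractible. The same then holds for its dual. Theorem \ref{t:main} gives the following.

\begin{cor}\label{c:tor}
Let $Q$ and $W$ be as in Theorem \ref{t:main}. If $M$ is a finitely generated left $A$-module, then $\Tor_i^A(Q,M)$ has growth $\leq e(W,\SS(M))$. If $M$ is a finitely generated right $A$-module, the same holds for $\Ext^i_A(M,Q)$.
\end{cor}

A finitely generated $(B,A)$-bimodule with a good filtration is of finite type over $R=\gr B\otimes\gr A$, and the resulting filtration on Tor is compatible with the action of $B$. Taking the maps $c_s$ to be constant, we obtain Theorem A.

\begin{example}
If $A$ is commutative, take a single stratum and let $c_s$ be a closed embedding. Then $e(W,\Sigma)=\dim(W\times_Y\Sigma)$, the classical bound. If $A$ is a Weyl algebra, then $e(W,\Sigma)=\dim W+\dim\Sigma-\dim Y$.
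\end{example}

\begin{example}
Let $A=U(\mathfrak g)$, where $\mathfrak g$ is the Lie algebra of any connected algebraic group. By Rosenlicht's theorem, $\mathfrak g^*$ has a Poisson stratification in which the fibers of the $c_s$ are the coadjoint orbits. Then $e(W,\Sigma)$ is the dimension one expects when $W$ and $\Sigma$ meet transversally inside each orbit.
\end{example}

\begin{rem}
Characteristic zero is necessary. For the first Weyl algebra in characteristic $p$, the space $(A/\partial A)\otimes_A(A/A\partial)=k[x]/\partial k[x]$ is infinite-dimensional, although $e=0$.
\end{rem}

\section{Holonomic defect}\label{s:defect}

\subsection{}
From now on $k=\mathbb C$. This section turns the growth estimate into a statement about each symplectic leaf. The device is a test module whose tensor products give extra weight to the small leaves.

\subsection{Definition}
We say that $A$ \emph{has finitely many leaves} if $Y$ has a Poisson stratification by smooth connected symplectic varieties $L$. For a finitely generated module $M$, put:
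\[
\delta(M)=\max_L\big(\dim(\SS(M)\cap L)-\tfrac12\dim L\big).
\]
For a general module, take the supremum over its finitely generated submodules. The condition $\delta(M)\leq\delta$ is stable under subquotients, extensions and filtered colimits.

By Gabber's theorem \cite{Gab}, each component of $\SS(M)$ is generically coisotropic in the leaf containing its generic point. So only the zero module has negative defect. We call $M$ \emph{holonomic} if it is finitely generated and $\delta(M)\leq0$. This includes the holonomic modules of \cite{Los}, whose singular supports are isotropic in every leaf.

\begin{cor}\label{c:leaves}
Suppose $A$ and $B$ have finitely many leaves, and $\dim\gr B=2d$. For a finitely generated $(B,A)$-bimodule $Q$ and a finitely generated $A$-module $M$, the module $\Tor_i^A(Q,M)$ has growth $\leq d+\delta(Q)+\delta(M)$.
\end{cor}

\begin{proof}
Over a leaf $L$ of $Y$, the variety $\SS(Q)$ has dimension at most $\delta(Q)+d+\frac12\dim L$, and $\SS(M)$ has dimension at most $\delta(M)+\frac12\dim L$. The rank is $\dim L$. Apply Theorem A.
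\end{proof}

\subsection{Statement}
Let $\pi:X\to S$ be a conical symplectic resolution of dimension $2d$. Thus $(X,\omega)$ is a smooth symplectic variety with a $\Gm$-action for which $\omega$ has weight $\ell$, the ring $\sO(X)$ is non-negatively graded with $\mathbb C$ in degree zero, and the map $\pi$ to $S=\Spec\sO(X)$ is projective and birational. By \cite[Theorem 2.3]{Kal}, $S$ has finitely many leaves.

Let $\sD$ be a filtered quantization of $X$. This is a sheaf of complete and separated filtered algebras on the $\Gm$-stable open sets, with $\gr\sD=\sO_X$ as graded Poisson algebras. Put $B=\Gamma(X,\sD)$, so that $\gr B=\sO(S)$.

\begin{thm}\label{t:defect}
Let $B$ be as above and let $A$ have finitely many leaves. Let $Q$ be a nonzero finitely generated $(B,A)$-bimodule, and $M$ a nonzero finitely generated $A$-module. Put $\delta=\delta(Q)+\delta(M)$.

Then $\Tor_i^A(Q,M)$ has defect $\leq\delta$. Moreover, it has a finitely generated submodule whose quotient has defect $<\delta$. In particular, it is holonomic if $Q$ and $M$ are.
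\end{thm}

\begin{rem}
The bound is sharp. Suppose $A$ also comes from a resolution, and let $A'$ be a Weyl algebra. For $B=Q=A'\otimes A$, the module $Q\otimes_AM=A'\otimes M$ has defect exactly $\delta(Q)+\delta(M)$.
\end{rem}

The proof is completed in \S\ref{ss:proof}.

\subsection{Geometry of the resolution}
Part (1) of the next lemma is Kaledin's semismallness theorem \cite{Kal}. For the case $\delta=0$ of part (2), compare the appendix to \cite{Los}.

\begin{lem}\label{l:geom}
Let $L\subseteq S$ be a leaf.
\begin{enumerate}
\item We have $\dim\pi^{-1}(L)\leq d+\frac12\dim L$.
\item If $Z\subseteq X$ is closed and coisotropic with $\dim Z\leq d+\delta$, then $\dim(\pi(Z)\cap L)\leq\frac12\dim L+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two general facts. First, a K\"ahler form that vanishes on the smooth locus of a variety vanishes on each smooth locally closed subvariety. This follows from resolution of singularities and generic smoothness. Second, in a symplectic space of dimension $2r$, a subspace on which the form has rank $\leq2\delta$ has dimension $\leq r+\delta$.

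Let $\omega_L$ be the symplectic form of $L$. The Hamiltonian vector fields of functions on $S$ are tangent to each component of $\pi^{-1}(L)$, and their images span $TL$. So at a smooth point of a component, the tangent space is spanned by these fields and by vectors tangent to the fiber. The forms $\omega$ and $\pi^*\omega_L$ have the same contraction with the Hamiltonian field of $f$, namely $\pm df$. Both vanish on the fibers, by \cite[Lemma 2.9]{Kal}. By the first fact, $\omega=\pi^*\omega_L$ on every smooth subvariety of $\pi^{-1}(L)$. The second fact now gives (1).

In (2) we may assume $Z$ is nonempty, so $\delta\geq0$. The form $\omega^{\delta+1}$ vanishes on the smooth locus of $Z$, hence on all its smooth subvarieties. Each component of $\pi(Z)\cap L$ is dominated by a smooth subvariety of $Z\cap\pi^{-1}(L)$. So $\omega_L^{\delta+1}$ vanishes generically on that component, and the second fact applies.
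\end{proof}

\subsection{Coherent $\sD$-modules}
A $\sD$-module $\sN$ is \emph{coherent} if it has a good filtration, meaning a complete and separated one with $\gr\sN$ coherent. We use the following standard properties; see \cite[\S\S4--5]{BPW} and \cite{BL}.
\begin{enumerate}
\item Coherent modules form a Noetherian abelian category $\Coh(\sD)$. A good filtration induces good filtrations on subobjects and quotients.
\item Taking sections over a $\Gm$-stable affine open set is exact and commutes with $\gr$.
\item The set $\supp\sN=\supp\gr\sN$ is independent of the filtration. It is coisotropic by \cite{Gab}.
\item Every equivariant line bundle on $X$ is the associated graded of a filtered right $\sD$-module that is locally free of rank one.
\end{enumerate}

Choose an equivariant ample line bundle $\sL$ such that the ring
\[
R=\bigoplus_{m\geq0}\Gamma(X,\sL^m)
\]
is generated over $\sO(S)$ by $\Gamma(X,\sL)$. Twist $\sL$ by a character so that all weights of $\Gamma(X,\sL)$ are positive. We grade $R$ by weight, so it is as in \S\ref{ss:statement}. Choose right modules $\sT_m$ quantizing $\sL^m$, with $\sT_0=\sD$.

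Cover $X$ by finitely many stable affine open sets, each the nonvanishing locus of a homogeneous section of $\sL$. Let $H^a_m(\sN)$ be the cohomology of the \v Cech complex of $\sT_m\otimes_{\sD}\sN$ for this cover. For each $m$ this is a cohomological $\delta$-functor on $\Coh(\sD)$, concentrated in finitely many degrees $a\geq0$.

A good filtration on $\sN$ makes the \v Cech complex a complete filtered complex. The cohomology of its associated graded is $H^a(X,\sL^m\otimes\gr\sN)$. This is finitely generated over $\sO(S)$, so its weights are bounded below. By completeness, the filtered pieces $F_j$ of the \v Cech complex are acyclic for $j\ll0$. Hence the filtration on $H^a_m(\sN)$ is bounded below, and $\gr H^a_m(\sN)$ is a subquotient of $H^a(X,\sL^m\otimes\gr\sN)$. We record two consequences.
\begin{enumerate}
\item[(5)] $H_0^a(\sN)$ is a finitely generated $B$-module with singular support in $\pi(\supp\sN)$.
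\item[(6)] If $\sL^m\otimes\gr\sN$ has no higher cohomology, then $H^a_m(\sN)=0$ for $a>0$, and $\gr H^0_m(\sN)=\Gamma(X,\sL^m\otimes\gr\sN)$.
\end{enumerate}

\subsection{The test module}
Since the canonical bundle of $X$ is trivial, Kawamata--Viehweg vanishing shows that (6) applies to $\sN=\sD$ for every $m\geq0$. Therefore
\[
U=\bigoplus_{m\geq0}H^0_m(\sD)
\]
is a filtered right $B$-module with $\gr U=R$. In particular it is of finite type over $R$. It is one column of the $\mathbb Z$-algebra considered in \cite[\S5]{BPW}.

\begin{prop}\label{p:test}
Let $C$ be a filtered complex of $B$-modules in homological degrees $j\geq0$. Suppose $C_j=B\otimes E_j$, where $E_j$ is a filtered vector space whose filtered pieces are finite-dimensional and vanish in low degrees. Let $\delta\geq0$ be an integer, and suppose each $H_j(U\otimes_BC)$ has growth $\leq d+\delta+1$.

Then each $H_i(C)$ has defect $\leq\delta$, and it has a finitely generated submodule whose quotient has defect $<\delta$.
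\end{prop}

\begin{proof}
Write $C$ as a filtered union of bounded subcomplexes $C^\alpha$ with terms $B\otimes E_j^\alpha$, where $E_j^\alpha\subseteq E_j$ is finite-dimensional. In the ind-completion of $\Coh(\sD)$, put:
\[
\sH_j=\on{colim}_\alpha H_j(\sD\otimes_BC^\alpha).
\]
Since $\Coh(\sD)$ is Noetherian, $\sH_j$ is the union of its coherent subobjects. We extend the functors $H^a_m$ to ind-objects by filtered colimits. They remain $\delta$-functors.

\step{1}
Let $\sZ$ be the module of $j$-cycles in $\sD\otimes_BC^\alpha$, with the induced filtration. Let $\sN$ be its image in $\sH_j$, with the quotient filtration. Every coherent subobject of $\sH_j$ lies in some such $\sN$. We claim that for $m_0\gg0$ and all $n$:
\begin{equation}\label{eq:lower}
\dim F_nH_j(U\otimes_BC)\geq\sum_{m\geq m_0}\dim\Gamma(X,\sL^m\otimes\gr\sN)_{\leq n}.
\end{equation}

By left exactness, $H^0_m(\sZ)$ is the space of $j$-cycles in $H^0_m(\sD)\otimes_BC^\alpha$. By Serre vanishing and (6), the map $F_nH^0_m(\sZ)\to F_nH^0_m(\sN)$ is surjective for $m\gg0$ and all $n$.

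Suppose one of these cycles is a boundary in $U\otimes_BC$. Then it is a boundary in $H^0_m(\sD)\otimes_BC^\beta$ for some $\beta$, so it maps to zero in $H^0_m(\sH_j)$. As $H^0_m(\sN)\to H^0_m(\sH_j)$ is injective, it maps to zero in $H^0_m(\sN)$. So the classes of the cycles in $F_nH^0_m(\sZ)$ span a space of dimension at least $\dim F_nH^0_m(\sN)$. Summing over $m$ and using (6) gives \eqref{eq:lower}.

\step{2}
Let $\sF$ be an equivariant coherent sheaf with $\dim\supp\sF\geq q\geq0$. The finitely generated graded $R$-module $\bigoplus_{m\geq m_0}\Gamma(X,\sL^m\otimes\sF)$ has dimension at least $q+1$. So it contains a homogeneous element on which some $q+1$ of a fixed set of homogeneous generators of $R$ act freely. Its part of weight $\leq n$ therefore has dimension at least $\varepsilon n^{q+1}$ for $n\gg0$, where $\varepsilon>0$ depends only on $R$.

Comparing \eqref{eq:lower} with the hypothesis, we find that every coherent subobject of $\sH_j$ has support of dimension $\leq d+\delta$.

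Now let $0=\sN_0\subseteq\cdots\subseteq\sN_r$ be a chain of coherent subobjects of $\sH_j$ in which each $\sN_t/\sN_{t-1}$ has support of dimension $d+\delta$. Place the chain inside some $\sN$ as in Step 1, and give its terms the induced filtrations. By Serre vanishing, for $m_0$ large the right side of \eqref{eq:lower} is at least $r\varepsilon n^{d+\delta+1}$ for $n\gg0$. So $r$ is bounded independently of the chain.

Let $\sH'_j$ be the last term of a chain of maximal length. It is coherent, and every coherent subobject of $\sH_j/\sH'_j$ has support of dimension $<d+\delta$.

\step{3}
Call a $B$-module \emph{small} if it satisfies the conclusion of the proposition. Since $B$ is Noetherian, small modules are stable under subquotients and extensions.

By (3), (5) and Lemma \ref{l:geom}(2), the module $H^a_0(\sH'_j)$ is finitely generated of defect $\leq\delta$. For the same reasons, $H^a_0(\sH_j/\sH'_j)$ has defect $<\delta$. Hence $H^a_0(\sH_j)$ is small.

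The \v Cech complex of $\sD$ is a resolution of $B$. So the \v Cech double complex of $\sD\otimes_BC^\alpha$ computes $C^\alpha$. Passing to the colimit, we get a spectral sequence of $B$-modules:
\[
H^a_0(\sH_j)\Longrightarrow H_{j-a}(C).
\]
Only finitely many values of $a$ occur, so each $H_i(C)$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{t:defect}}\label{ss:proof}
Let $P$ be a filtered free resolution of $Q$ over $B\otimes A^{op}$, and put $C=P\otimes_AM$. The terms of $P$ are free over $A$, so $H_i(C)=\Tor_i^A(Q,M)$. The terms of $C$ are finite sums of shifts of $B\otimes M$, as required in Proposition \ref{p:test}. As filtered complexes:
\[
U\otimes_BC=(U\otimes M)\otimes_{B\otimes A^{op}}P.
\]

We apply Theorem \ref{t:main} to the algebra $B\otimes A^{op}$, stratified by its leaves $L\times L'$. The module $U\otimes M$ is of finite type over $R\otimes\gr A$, with support $W=\Spec R\times\SS(M)$. The fibers of $\Spec R\to S$ are the cones over the fibers of $\pi$. So Lemma \ref{l:geom}(1) and the definition of defect give:
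\begin{align*}
\dim W_{L\times L'}&\leq\big(d+1+\tfrac12\dim L\big)+\big(\delta(M)+\tfrac12\dim L'\big),\\
\dim\SS(Q)_{L\times L'}&\leq\delta(Q)+\tfrac12\dim L+\tfrac12\dim L'.
\end{align*}
The rank on $L\times L'$ is $\dim L+\dim L'$. Hence $e(W,\SS(Q))\leq d+\delta+1$, and Proposition \ref{p:test} applies. \qed

\subsection{Composition of kernels}

\begin{cor}\label{c:compose}
Let $B_1$ and $B_2$ be algebras of global sections of quantized conical symplectic resolutions, and let $A$ have finitely many leaves. Let $Q_1$ be a finitely generated $(B_1,A)$-bimodule and $Q_2$ a finitely generated $(A,B_2)$-bimodule. Then:
\[
\delta\big(\Tor_i^A(Q_1,Q_2)\big)\leq\delta(Q_1)+\delta(Q_2).
\]
If $Q_1$ and $Q_2$ are holonomic, then so is each $\Tor_i^A(Q_1,Q_2)$.
\end{cor}

\begin{proof}
We have $\Tor^A_i(Q_1,Q_2)=\Tor_i^{A\otimes A^{op}}(Q_1\otimes Q_2,A)$. The bimodule $A$ is holonomic, because its singular support is the diagonal. The defect of $Q_1\otimes Q_2$ is $\delta(Q_1)+\delta(Q_2)$. Finally, $B_1\otimes B_2^{op}$ comes from the product of the two resolutions, with the second symplectic form negated. Apply Theorem \ref{t:defect}.
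\end{proof}

In particular, bounded above complexes of $B$-bimodules with holonomic cohomology are closed under $\otimes_B^L$. They act on bounded above complexes of $B$-modules without increasing the defect.

\section{Cohomological bounds}\label{s:coh}

\subsection{}
For a morphism $f$ of smooth affine varieties, left $t$-exactness of $f_!$ on coherent $D$-modules can be stated without pro-objects. It says that $\Ext^i(M,f^!I)=0$ for $i>0$, whenever $M$ is coherent and $I$ is injective. In this form it has an analogue for any kernel. The deduction below follows \cite[\S3]{Ras}, with Corollary \ref{c:leaves} as the input.

\subsection{Injective amplitude}
Let $A$ have finitely many leaves. For a nonzero finitely generated $A$-module $M$ of finite projective dimension, put:
\[
\kappa(M)=\max_j\big(j+\delta(\Ext^j_A(M,A))\big).
\]

\begin{thm}\label{t:inj}
Suppose $B$ has finitely many leaves and $\gr B$ is Cohen--Macaulay of dimension $2d$. Let $Q$ be a finitely generated $(A,B)$-bimodule, and $I$ an injective left $B$-module. For $M$ as above, we have:
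\[
\Ext^i_A(M,Q\otimes_B^LI)=0\qquad\text{for }i>\kappa(M)+\delta(Q)-d.
\]
\end{thm}

\begin{proof}
Write $M_j=\Ext^j_A(M,A)$. Since $M$ is perfect:
\[
\RHom_A(M,Q\otimes^L_BI)=\RHom_A(M,A)\otimes^L_AQ\otimes^L_BI.
\]
So its $i$th cohomology has a finite filtration by subquotients of the groups:
\[
\Tor^B_t\big(\Tor^A_s(M_j,Q),I\big),\qquad s,t\geq0,\quad j-s-t=i.
\]

Let $T$ be a finitely generated submodule of the right $B$-module $\Tor^A_s(M_j,Q)$. By Corollary \ref{c:leaves} for the opposite algebras, $\SS(T)$ has codimension at least $t_j=d-\delta(M_j)-\delta(Q)$. As $\gr B$ is Cohen--Macaulay, $\Ext^t_{\gr B}(\gr T,\gr B)$ vanishes for $t<t_j$. Hence so does $\Ext^t_B(T,B)$. By injectivity of $I$, for these $t$:
\[
\Tor^B_t(T,I)=\Hom_B(\Ext^t_B(T,B),I)=0.
\]
Taking the union over $T$, we see that only $t\geq t_j$ can contribute. For such $t$ we have $i\leq j-t_j\leq\kappa(M)+\delta(Q)-d$.
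\end{proof}

\begin{example}
Let $A$ be the Weyl algebra of $\mathbb A^a$. Then $\SS(M_j)$ has codimension at least $j$, so $\kappa(M)\leq a$. For every holonomic kernel $Q$, the groups in Theorem \ref{t:inj} therefore vanish for $i>a-d$.

If $Q$ is the transfer bimodule of $f:\mathbb A^a\to\mathbb A^d$, then $f^!I=(Q\otimes^L_BI)[a-d]$. We recover the left $t$-exactness of $f_!$ proved in \cite{Ras}.
\end{example}

\end{document}
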